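\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\ }{\qquad$\Box$\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\core}{core}

\begin{document}

\title{Pre-primitivity by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anagnostopoulou-Merkouri, Cameron and Suleiman showed that primitivity splits
into two independent conditions, quasiprimitivity and pre-primitivity, and
studied the second for the standard constructions of transitive groups. We give
short proofs of this theorem and of their theorems on direct products,
imprimitive wreath products and pre-synchronization, all at full strength.
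Their theorems on regular normal subgroups, on wreath products in product
action and on diagonal groups are false as stated. For each we give a
counterexample and a necessary and sufficient condition. Two elementary facts
about commutators replace most of the analysis of partitions.
\end{abstract}

\section{Introduction}

The distinction between primitive and quasiprimitive groups can be traced to
the work of Galois; see Neumann~\cite{pmn:galois}. A transitive permutation
group is \emph{primitive} if its only invariant partitions are the two trivial
ones, and \emph{quasiprimitive} if all its non-trivial normal subgroups are
transitive. Anagnostopoulou-Merkouri, Cameron and Suleiman~\cite{acs} call it
\emph{pre-primitive} if each invariant partition consists of the orbits of some
subgroup.

That subgroup can be enlarged to the kernel of the action on the parts, which
is normal. So we call such a partition \emph{normal}. A \emph{block} is a part
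of an invariant partition, and a \emph{normal block} is an orbit of a normal
subgroup. The basic theorem is \cite[Theorem~1.2]{acs}:

\begin{thm}\label{t:basic}
A transitive permutation group is primitive if and only if it is both
quasiprimitive and pre-primitive. Neither of these two properties implies the
other.
\end{thm}

\begin{proof}
In the chain
\[\{\text{trivial partitions}\}\subseteq\{\text{normal partitions}\}
\subseteq\{\text{invariant partitions}\},\]
quasiprimitivity is equality on the left, pre-primitivity is equality on the
right, and primitivity is equality throughout. For the regular group $A_5$ only
the left equality holds; for the regular group $C_4$, only the right.
\end{proof}

The work lies in deciding which groups are pre-primitive, and for this we use
two lemmas. Groups are finite and act on the right. From now on actions need
not be faithful, since pre-primitivity depends only on the induced permutation
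group. We use the standard fact that, for transitive $G$, the map
$B\mapsto\alpha B$ is a bijection from the subgroups containing $G_\alpha$ to
the blocks containing $\alpha$ \cite[Theorem~1.5A]{dm}.

For $B\le G$, let $\core(B)$ be the largest normal subgroup of $G$ inside $B$,
and let $B^*$ be the preimage in $G$ of the centre of $G/\core(B)$. The subgroup
$[g,G]$ generated by the commutators $[g,x]=g^{-1}x^{-1}gx$ is normal in $G$,
because $[g,xy]=[g,y][g,x]^y$. Hence
\[B^*=\{g\in G:[g,G]\le B\}.\]

\begin{lemma}\label{l:test}
Let $E$ be a transitive normal subgroup of $G$, and let $A=G_\alpha\le B\le G$.
Put $N=\core(B)$ and $C=C_G(E/(E\cap N))$. Then
\[\alpha B\text{ is a normal block}\iff B=NA\iff B\le CA.\]
In particular, taking $E=G$, the block $\alpha B$ is normal if and only if
$B\le B^*A$.
\end{lemma}

\begin{proof}
The first equivalence holds because $N$ is the kernel of the action on the
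translates of $\alpha B$. Next, $[N,E]\le E\cap N$ gives $N\le B\cap C$. The
group $B\cap C$ is normalised by $B$, and also by $E$, since $[B\cap C,E]\le N$.
So it is normal in $BE=G$, and equals $N$. By the modular law, $B\cap CA=NA$.
\end{proof}

\begin{lemma}\label{l:double}
Suppose that $W$ has a normal subgroup $E_1\times\cdots\times E_n$ whose factors
it permutes by conjugation. If $N\trianglelefteq W$ and $E_i'\not\le N$, then
$N$ normalises $E_i$.
\end{lemma}

\begin{proof}
If $w\in N$ moves $E_i$ and $s,t\in E_i$, then $s^w$ commutes with $s$ and $t$,
so $N$ contains $[[s,w],t]=[s^{-1}s^w,t]=[s^{-1},t]$.
\end{proof}

The first equivalence in Lemma~\ref{l:test} is the content of
\cite[Theorem~1.4]{acs}. Lemma~\ref{l:double} is the well-known double
commutator argument, often attributed to Higman.

In Section~\ref{s:types} we treat the five principal classes of groups
in~\cite{acs}, whose results we number as in the arXiv version. None of those
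results is assumed.
\begin{itemize}
\item For direct products, one identity gives an exact criterion and all four
theorems \cite[Theorems 2.7, 2.8, 2.10, 2.14]{acs}. It replaces an analysis by
Latin squares and a detour through wreath products. It also covers any number
of primitive factors, a case handled by Anagnostopoulou-Merkouri, Bailey and
Cameron~\cite{abc} using their notion of partition-orthogonality.
\item For imprimitive wreath products, we prove \cite[Theorem~2.13]{acs} by
following a single block.
\item For regular normal subgroups, product action and diagonal groups,
\cite[Theorems 2.1, 2.15, 2.18]{acs} cannot be proved as stated, because each
has a counterexample. We prove exact criteria instead. The last of them also
decides the converse of \cite[Theorem~2.18]{acs}, which was left open.
\end{itemize}
Section~\ref{s:related} deals with pre-synchronization. There, for imprimitive
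wreath products and for Theorem~\ref{t:basic}, the original arguments were
already elementary, and ours condense them without adding a new method.

\section{Pre-primitivity in the standard constructions}\label{s:types}

\subsection{Groups with regular normal subgroups}

Here Lemma~\ref{l:test} applies directly.

\begin{thm}\label{t:rns}
Let $G$ have a regular normal subgroup $R$ and point stabiliser $A$. Then $G$ is
pre-primitive if and only if, for every $A$-invariant subgroup $H$ of $R$, each
element of $H$ induces on $R/\core(H)$ the same automorphism as some element
of~$A$.
\end{thm}

\begin{proof}
The subgroups containing $A$ are the groups $B=HA$, where $H=B\cap R$ is an
$A$-invariant subgroup of $R$; and $R\cap\core(B)=\core(H)$. By
Lemma~\ref{l:test} with $E=R$, the block $\alpha B$ is normal if and only if
$H\le C_G(R/\core(H))A$.
\end{proof}

\begin{cor}
If every $A$-invariant subgroup of $R$ is normal in $R$, then $G$ is
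pre-primitive. The converse holds when $|A|$ and $|R|$ are coprime, in
particular when $G$ is regular.
\end{cor}

\begin{proof}
If $H$ is $A$-invariant and normal in $R$, then $H=\core(H)$. Conversely, in the
coprime case an automorphism induced by both $H$ and $A$ is trivial. So
$[H,R]\le\core(H)\le H$.
\end{proof}

In \cite[Theorem~2.1]{acs} the converse is asserted without restriction.

\paragraph{Example} The group of maps $x\mapsto\pm x+c$ on
$\mathbb{Z}/6\mathbb{Z}$ is pre-primitive, since each invariant partition
consists of the orbits of a group of translations. The maps $x\mapsto x+2$ and
$x\mapsto 3-x$ generate a regular normal subgroup $R\cong S_3$. The second
generates a non-normal subgroup of $R$, which is centralised by the point
stabiliser $\langle x\mapsto-x\rangle$.

\subsection{Direct products}

Let $G_i$ be transitive on $\Gamma_i$, with point stabiliser $A_i$. Then
$G=G_1\times\cdots\times G_n$ acts on $\Gamma_1\times\cdots\times\Gamma_n$, with
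point stabiliser $A=G_\alpha=A_1\times\cdots\times A_n$. For $A\le B\le G$, let
$K_i$ be the projection of $B$ to $G_i$, and put $M_i=B\cap G_i$. Thus
$A_i\le M_i\trianglelefteq K_i$. These subgroups correspond to the projection
and fibre partitions of~\cite{acs}. We form $M_i^*$ inside $G_i$.

\begin{thm}\label{t:direct}
The block $\alpha B$ is normal if and only if $K_i\le M_i^*A_i$ for all~$i$.
\end{thm}

\begin{proof}
For $g=(g_1,\ldots,g_n)$ we have $[g,G]=\prod_i[g_i,G_i]$. This lies in $B$
exactly when $[g_i,G_i]\le M_i$ for all $i$. So $B^*A=\prod_iM_i^*A_i$, and
Lemma~\ref{l:test} applies.
\end{proof}

For $A=1$ this is the familiar description of the normal subgroups of a direct
product.

\begin{cor}
If $G$ is pre-primitive, so is every $G_i$. Conversely, if every $G_i$ is
pre-primitive, then $G$ is pre-primitive in each of the following cases:
\begin{enumerate}
\item every $G_i$ is primitive;
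\item $n=2$, and $|\Gamma_1|$ and $|\Gamma_2|$ are coprime;
\item $n=2$, and for every $B$ the pair $(K_1,K_2)$ is $(M_1,M_2)$ or
$(G_1,G_2)$.
\end{enumerate}
\end{cor}

\begin{proof}
When $K_i=M_i$, the $i$th condition of the theorem says that $M_i$ gives a
normal block of $G_i$. Taking $B=\prod_iM_i$, with arbitrary $M_i\ge A_i$,
proves the first assertion. For the rest, it suffices to show that $K_i\ne M_i$
forces $G_i'\le M_i$, for then $M_i^*=G_i$.

(a) If $K_i\ne M_i$, then $M_i=A_i$ and $K_i=G_i$. So $M_i$ is both maximal and
normal, and $G_i/M_i$ has prime order.

(b) For $n=2$ the projections give Goursat's isomorphisms
$K_1/M_1\cong B/(M_1\times M_2)\cong K_2/M_2$. The order of this group divides
both degrees, so is~$1$.

(c) If this group is non-trivial, choose a subgroup of $B$ containing
$M_1\times M_2$ with prime index. It has the same $M_i$, so by hypothesis it
projects onto both factors. Hence each $G_i/M_i$ is a group of prime order.
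\end{proof}

\subsection{Wreath products, imprimitive action}

Let $G$ and $H$ be transitive on $\Gamma$ and $\Delta$, and let $W=G\wr H$ act
on $\Gamma\times\Delta$. Each factor of the base group $G^\Delta$ acts as $G$ on
one \emph{fibre} $\Gamma\times\{\delta\}$ and fixes all other points. The group
$W$ induces $H$ on the set of fibres, and the stabiliser of a fibre induces $G$
on it.

\begin{thm}\label{t:imprim}
In this action, $G\wr H$ is pre-primitive if and only if $G$ and $H$ are.
\end{thm}

\begin{proof}
If a block meets two fibres, then each factor of the base group fixes one of its
points, and so stabilises it. Such a block is therefore a union of fibres. So
the blocks of $W$ are the sets $\Gamma\times Q$ and $P\times\{\delta\}$, where
$Q$ is a block of $H$ and $P$ a block of $G$.

Taking images and preimages under $W\to H$ shows that $\Gamma\times Q$ is normal
if and only if $Q$ is. If $P$ is an orbit of $N\trianglelefteq G$, then
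$P\times\{\delta\}$ is an orbit of $N^\Delta\trianglelefteq W$. Conversely, a
normal subgroup of $W$ with orbit $P\times\{\delta\}$ stabilises that fibre, and
induces on it a normal subgroup of $G$ with orbit~$P$.
\end{proof}

\subsection{Wreath products, product action}

Let $G$ be transitive on $\Gamma$, with $A=G_\gamma$. Let $H\le S_n$, where
$n\ge2$; we do not need $H$ to be transitive. The group $G\wr H=G^n\rtimes H$
acts on $\Gamma^n$, and the stabiliser of $(\gamma,\ldots,\gamma)$ is $A^nH$.

\begin{thm}\label{t:product}
In this action, $G\wr H$ is pre-primitive if and only if $N_G(M)\le M^*A$
whenever $A\le M\le G$.
\end{thm}

\begin{proof}
If the condition holds, then $G^n$ is pre-primitive by Theorem~\ref{t:direct},
since $K_i$ normalises $M_i$. A partition invariant under $G\wr H$ is invariant
under $G^n$, so is an orbit partition.

Conversely, suppose that $G\wr H$ is pre-primitive. Take $M\ge A$ and put
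$K=N_G(M)$. We may assume that $G'\not\le M$, as otherwise $M^*=G$. The subgroup
\[B=\{x\in K^n:Mx_1=\cdots=Mx_n\}\]
contains $A^n$ and is normalised by $H$. It projects onto $K$ in each factor and
meets each factor in $M$. By pre-primitivity, $BH=NA^nH$ for some normal
subgroup $N$ of $G\wr H$. Since $N$ meets each factor within $M$,
Lemma~\ref{l:double} shows that it normalises every factor; that is, $N\le G^n$.
Hence $B=NA^n$, and Theorem~\ref{t:direct} gives $K\le M^*A$.
\end{proof}

Thus the answer depends on neither $H$ nor $n$. Comparing the condition with
Lemma~\ref{l:test}, we obtain the following.

\begin{cor}
If $G\wr H$ is pre-primitive in product action, then $G$ is pre-primitive. The
converse holds if every subgroup of $G$ containing $A$ is self-normalising.
\end{cor}

The first assertion is \cite[Theorem~2.16]{acs}. In \cite[Theorem~2.15]{acs} the
converse is claimed, for transitive $H$, assuming only that $A$ itself is
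self-normalising. This is not enough.

\paragraph{Example} Let $G=S_3\wr Q_8$ act imprimitively on $24$ points. It is
pre-primitive by Theorem~\ref{t:imprim}, as every subgroup of $Q_8$ is normal.
The stabiliser $A=S_2\times S_3^7$ fixes just one point, so is self-normalising.
But the base group $M=S_3^8$ has $N_G(M)=G$, while $M^*A=M^*$ has index
$|Q_8:Z(Q_8)|=4$. So $G\wr H$ is not pre-primitive for any $H$ of degree at
least~$2$.

\subsection{Diagonal groups}

We use the homogeneous description of Bailey, Cameron, Praeger and
Schneider~\cite[Section~1.3]{bcps}. Let $T$ be a group, $m\ge1$ and $n=m+1$. Put
\[S=\Aut(T)\times S_n,\qquad W=T^n\rtimes S,\qquad A=DS,\]
where $D=\{(t,\ldots,t):t\in T\}$, automorphisms act on all coordinates at once,
and $S_n$ permutes the factors $T_1,\ldots,T_n$. The \emph{diagonal group}
$D(T,m)$ is the group induced by $W$ on the right cosets of $A$. Labelling the
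coset $Ax$, for $x\in T^n$, by $[x_1^{-1}x_2,\ldots,x_1^{-1}x_n]$ gives the
action on $T^m$ used in~\cite{acs}.

For a characteristic subgroup $K$ of $T$, let $L(K)$ be the subgroup generated
by the commutators and $n$th powers of elements of $K$. Call a pair $(K,M)$ of
characteristic subgroups of $T$ \emph{admissible} if $L(K)\le M\le K$. Then
$K/M$ is abelian, so
\[U(K,M)=\{x\in K^n:x_1\cdots x_n\in M\}\]
is a subgroup. It is normalised by $A$ and contains $D\cap K^n$.

We first list the invariant partitions. The use of $K$, $L(K)$ and the tuples
$(k,k^{-1},1,\ldots,1)$ comes from the argument for \cite[Theorem~2.18]{acs}.

\begin{prop}\label{p:diag}
For $m\ge2$, the map $(K,M)\mapsto U(K,M)A$ is a bijection from admissible pairs
to subgroups of $W$ containing $A$. The subgroup $U(K,M)A$ meets each $T_i$ in
its copy $M_i$ of $M$.
\end{prop}

\begin{proof}
Given $A\le X\le W$, put $B=X\cap T^n$ and
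\[K=\{x_2:x\in B,\ x_1=1\},\qquad M=\{t:(t,1,\ldots,1)\in B\}.\]
Since $B$ is $S$-invariant, these are characteristic subgroups, $M\le K$, and
each $x\in B$ with $x_1=1$ lies in $K^n$. Any element of $B$ can be brought to
this form by multiplying by an element of $D$. So $X=UA$, where $U=B\cap K^n$.

If $x\in B$ has $x_1=1$ and $x_2=k$, then
$x^{-1}x^{(1\,2)}=(k,k^{-1},1,\ldots,1)$. So $U$ contains these tuples for all
$k\in K$, with the coordinates in any order. Multiplying by them on the right,
starting at the last coordinate, turns any $x\in K^n$ into
$(x_1\cdots x_n,1,\ldots,1)$. Thus $x\in U$ if and only if $x_1\cdots x_n\in M$.
For $k,l\in K$, the group $U$ contains $(k,\ldots,k)$ and
$(kl,k^{-1}l^{-1},1,\ldots,1)$. Hence $L(K)\le M$ and $U=U(K,M)$.

Conversely, let $(K,M)$ be admissible, $U=U(K,M)$ and $X=UA$, so that $B=UD$. If
an element $ud$ of $B$ has a coordinate equal to $1$, then $d\in D\cap K^n\le U$,
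so $ud\in U$. Also $(1,k,k^{-1},1,\ldots,1)\in U$ for all $k\in K$. So the
displayed formulae recover $K$ and $M$.
\end{proof}

\begin{thm}\label{t:diag}
For $m\ge2$, the block given by $(K,M)$ is normal if and only if $[K,T]\le M$.
Hence $D(T,m)$ is pre-primitive if and only if $[K,T]\le L(K)$ for every
characteristic subgroup $K$ of $T$. The group $D(T,1)$ is always pre-primitive.
\end{thm}

\begin{proof}
Let $m\ge2$ and $U=U(K,M)$. If $[K,T]\le M$, then $U\trianglelefteq W$, and the
block is an orbit of $U$.

Conversely, suppose that $UA=NA$ with $N\trianglelefteq W$, so that
$N\cap T_i\le M_i$. We may assume that $T'\not\le M$. By Lemma~\ref{l:double},
$N$ normalises each $T_i$, so $[T_i,N]\le N\cap T_i\le M_i$. Given $k\in K$,
write
\[u=(1,k,k^{-1},1,\ldots,1)=wa,\qquad w\in N,\ a\in A.\]
Then $a$ normalises each $T_i$, and acts on $T_i/M_i$ as $u$ does. But an
element of $A$ which normalises every factor acts in the same way on all of
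them. Comparing the first two factors shows that $k$ centralises $T/M$.

The second assertion follows, since $(K,L(K))$ is admissible. Finally, let $m=1$
and $A\le X\le W$. Write $X\cap T_1=M\times1$, so that $M$ is characteristic.
Then $X\cap T^2=(M\times1)D=(M\times M)D$. So $X=(M\times M)A$, with
$M\times M\trianglelefteq W$.
\end{proof}

\begin{cor}
\begin{enumerate}
\item If $|T|$ is coprime to $m+1$, or $T$ is a direct product of non-abelian
simple groups, then $D(T,m)$ is pre-primitive.
\item If $m\ge2$ and $D(T,m)$ is pre-primitive, then, for each characteristic
subgroup $K$ of $T$, every subgroup between $L(K)$ and $K$ is normal in~$T$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), $L(K)=K$ for every characteristic $K$. In (b), $K/L(K)$ is central in
$T/L(K)$.
\end{proof}

Part (a) recovers \cite[Corollary~2.19(a),(c)]{acs}. Part (b) is the converse of
\cite[Theorem~2.18]{acs}; it fails for $m=1$, as $T=A_4$ and $K=V_4$ show. That
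theorem itself claims that the condition in (b) is sufficient, and
\cite[Corollary~2.19(b)]{acs} claims pre-primitivity for all supersoluble $T$.
One example refutes both claims.

\paragraph{Example} Take the supersoluble group $T=S_3$, and $m=2$. For
$K=1,C_3,S_3$ we have $L(K)=1,1,S_3$ respectively, so the condition in (b)
holds. But $[C_3,S_3]\ne1$, so $D(S_3,2)$ is not pre-primitive.

This can also be seen directly. All automorphisms of $S_3$ are inner, so
$D(S_3,2)$ is induced by $S_3\wr S_3$, acting on $36$ points. The unique minimal
normal subgroup $C_3^3$ has orbits of size~$9$, whereas the pair $(C_3,1)$ gives
a block of size~$3$. In the coordinates of~\cite{acs}, this block is the
subgroup $\{(a,a^{-1}):a\in C_3\}$. It is not normal in $T^2$, contrary to the
last step of the argument given there.

\section{A related concept}\label{s:related}

Following Neumann~\cite{pmn:sync}, call a partition \emph{section-regular} for
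$G$ if there is a set all of whose images under $G$ are transversals of it.
In~\cite{acs}, a transitive group is called \emph{pre-synchronizing} if it
preserves all its section-regular partitions. We end with
\cite[Theorem~5.1]{acs}.

\begin{thm}
An imprimitive pre-synchronizing permutation group $G$ is the regular Klein
group of degree~$4$.
\end{thm}

\begin{proof}
Write the parts of a non-trivial invariant partition as the rows of an array,
each in any order. Every image of a row is a transversal of the columns, so the
columns form an invariant partition. If the rows had length at least~$3$,
exchanging two entries of one row would give two different invariant partitions
with a common part, which is impossible. So the rows have length~$2$, and by the
same argument so do the columns. Thus the degree is~$4$, and $G$ preserves all
three partitions into pairs. Being transitive, it is the Klein group.
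\end{proof}

\end{document}
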